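\documentclass{article}

\usepackage{amsmath,amssymb,theorem}

\title{Characterizing countable subgroups of compact abelian groups
  by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gd}{\widehat{G}}
\newcommand{\ee}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a compact metrizable abelian group. Beiglb\"ock, Steineder and
Winkler proved that every homomorphism from a countable subgroup $H$ of $G$
to $\T=\R/\Z$ is the pointwise limit of a sequence of continuous characters
of $G$ which diverges at all points outside $H$. We give a short proof of
this theorem. The sequence is written down directly from finite nets in the
dual group, and its divergence outside $H$ follows from Kronecker's theorem
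and one telescoping sum. The argument also yields the optimal constant $1/3$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A sequence $(\chi_n)_{n=1}^\infty$ of characters of a compact abelian group
$G$ is said to characterize the subgroup $H$ if, for $\beta\in G$,
\[
   \beta\in H\ \Longleftrightarrow\ \lim_{n\to\infty}\chi_n(\beta)=0 .
\]
Bir\'o, Deshouillers and S\'os \cite{bds} found such sequences for the
countable subgroups of $\T$. Their result was extended to all compact
metrizable abelian groups by Beiglb\"ock, Steineder and Winkler
\cite[Theorem 3.1]{bsw} and, independently, by Dikranjan and Kunen
\cite[Theorem 1.4]{dk}. The main theorem of \cite{bsw} (Theorem 5.1 there)
goes further: any homomorphism $f:H\to\T$ can be prescribed as the limit on
$H$, with no limit at all outside $H$.

The shortest proof we know of is the one in \cite{dk}. It has the same four
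steps as the proof in \cite{bsw}. Given a Bohr set $B\subseteq\Gd$ defined by
finitely many elements of $H$, consider the set $Q$ of those points of $G$ at
which all characters from $B$ are small.
\begin{itemize}
\item[(a)] Kronecker's theorem shows that $Q\subseteq H$.
\item[(b)] The structure theorem for finitely generated abelian groups and a
  second Kronecker argument show that $Q$ is finite.
\item[(c)] For a sequence of such sets $Q_n$ exhausting $H$, a metric on $G$
  is used to construct open sets $V_n\supseteq Q_n$ with $\liminf V_n=H$.
\item[(d)] Compactness of $G\setminus V_n$ provides finitely many characters
  in the $n$-th Bohr set which detect all points outside $V_n$.
\end{itemize}
We keep the easy step (a) and dispense with (b), (c) and (d). In their place
we write each character in a Bohr set as a telescoping sum whose $n$-th term
comes from a finite set fixed in advance. This takes place entirely in $\Gd$
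and needs only the countability of $\Gd$ and a geometric series.

The ingredients have precedents. Approximating by finite nets of mesh $4^{-n}$
and dilating the increments by $2^n$ is the device behind the usual proof of
Grothendieck's theorem that a compact subset of a Banach space lies in the
closed convex hull of a null sequence (cf.\ \cite[Proposition 1.e.2]{lt}).
In probability, telescoping along nets is known as chaining. Multiples of a
character are used to force small values in \cite[Lemma 3.2]{bsw} and
\cite[Proposition 1.3]{dk}. Closest to our use of them is the work of
Beiglb\"ock \cite{beig}, who controls a finite Bohr set in $\Z$ through dyadic
multiples of generators supplied by a structure theorem of Bir\'o and S\'os
\cite{bs}. There the purpose is to thin out the sets already obtained from
(a)--(d).

\subsection{Content of the paper}

Section \ref{Sfilter} recalls Kronecker's theorem and step (a), with proofs.
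These facts already give the version of the main theorem for filters.

Section \ref{Schar} contains the new argument, which is the proof of Theorem
\ref{blocks}. As a consequence we obtain Theorem \ref{sets}, which is
\cite[Theorem 3.1]{bsw} together with the optimal constant stated in the
remark following it.

In Section \ref{Sconv} the main theorem, Theorem \ref{main}, is read off from
Theorem \ref{blocks}. A reader interested only in this result may skip
Theorems \ref{filter} and \ref{sets}.

\subsection{Conventions and notation}

Throughout, $G$ is a compact Hausdorff abelian group, written additively, and
$\Gd$ is its group of characters, i.e.\ of continuous homomorphisms $G\to\T$.
Subgroups need not be closed, homomorphisms need not be continuous, and
enumerations of countable sets may contain repetitions. From duality theory
(cf.\ \cite{hr}) we use only two facts: the characters of a compact abelian
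group separate its points, and $\Gd$ is countable if $G$ is metrizable. By the
first fact, $\Gd$ is infinite if $G$ is.

For $\tau\in\T$ let $\|\tau\|\in[0,1/2]$ be its distance from $0$. For a
finite set $P\subseteq G$ and $\ee>0$ we have the Bohr set
\[
   B(P,\ee):=\{\chi\in\Gd:\|\chi(\alpha)\|\le\ee
   \mbox{ for all }\alpha\in P\}.
\]
As in \cite{bsw}, $\|\beta B\|$ stands for $\sup_{\chi\in B}\|\chi(\beta)\|$,
where $\beta\in G$ and $B\subseteq\Gd$.

\section{Bohr sets and characterizing filters}\label{Sfilter}

The results and arguments of this section are known. The following theorem is
part 2 of \cite[Theorem 5.1]{bsw}.

\begin{theorem}\label{filter}
For every subgroup $H$ of $G$ and every homomorphism $f:H\to\T$ there is a
filter $\F$ on $\Gd$ along which $\chi(\alpha)$ tends to $f(\alpha)$ for all
$\alpha\in H$, while $\chi(\beta)$ has no limit for any
$\beta\in G\setminus H$.
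\end{theorem}

It rests on two lemmas which we shall need again. The first is the classical
theorem of Kronecker (cf.\ \cite[\S 26]{hr}), the second is step (a).

\begin{lemma}\label{kron}
Let $S$ be a subgroup of $G$ and $g:S\to\T$ a homomorphism. Given
$x_1,\ldots,x_t\in S$ and $\ee>0$, some $\chi\in\Gd$ satisfies
$\|\chi(x_i)-g(x_i)\|\le\ee$ for all $i\le t$.
\end{lemma}
{\it Proof:} Let $L$ be the closure of the subgroup
$\{(\chi(x_i))_{i=1}^t:\chi\in\Gd\}$ of $\T^t$. If $(g(x_i))_{i=1}^t\notin L$,
then some character $(k_1,\ldots,k_t)\in\Z^t$ of $\T^t$ vanishes on $L$ but
not at this point. For $x:=\sum k_ix_i$ this means that $\chi(x)=0$ for all
$\chi\in\Gd$, so $x=0$, and yet $g(x)\ne0$, a contradiction. $\Box$

\begin{lemma}\label{sep}
If $H$ is a subgroup of $G$ and $\beta\in G\setminus H$, then
$\|\beta B(P,\ee)\|\ge1/3$ for all finite $P\subseteq H$ and all $\ee>0$.
\end{lemma}
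{\it Proof:} Let $q\ge2$ be the order of $\beta$ modulo $H$. Define a
homomorphism $g:H+\Z\beta\to\T$ by $g=0$ on $H$ and
$g(\beta)=\lfloor q/2\rfloor/q$, or $g(\beta)=1/2$ if $q=\infty$. Then
$\|g(\beta)\|\ge1/3$, and by Lemma \ref{kron} characters approximate $g$
arbitrarily well on $P\cup\{\beta\}$. $\Box$

\medskip\noindent
{\it Proof of Theorem \ref{filter}:} For finite $P\subseteq H$ and $\ee>0$ put
\[
   U(P,\ee):=\{\chi\in\Gd:\|\chi(\alpha)-f(\alpha)\|\le\ee
   \mbox{ for all }\alpha\in P\}.
\]
These sets are nonempty by Lemma \ref{kron}, so they form a base of a filter
$\F$, which has the required limits on $H$. Each $U(P,\ee)$ contains a
translate of $B(P,\ee/2)$, namely the translate by any element of
$U(P,\ee/2)$. Hence, by Lemma \ref{sep}, the set $\{\chi(\beta):\chi\in U\}$
has diameter at least $1/3$ whenever $U\in\F$ and $\beta\notin H$. $\Box$

\section{Characterizing countable subgroups by telescoping}\label{Schar}

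We first characterize $H$ by a sequence of finite sets of characters. Listing
these sets one after another gives a characterizing sequence.

\begin{theorem}\label{blocks}
Let $G$ be metrizable and let $H$ be a countable subgroup of $G$. There are
finite sets $A_1,A_2,\ldots\subseteq\Gd$, each containing $0$, such that
\begin{enumerate}
\item $\|\alpha A_n\|\to0$ for every $\alpha\in H$;
\item for every $\beta\in G\setminus H$ there are infinitely many $n$ with
      $\|\beta A_n\|\ge1/3$.
\end{enumerate}
\end{theorem}

Besides Lemma \ref{sep}, the proof uses one observation on the circle.

\begin{lemma}\label{double}
If $\tau\in\T$ and $\|2^j\tau\|<1/3$ for $j=0,\ldots,n$, then
$\|\tau\|<2^{-n}/3$.
\end{lemma}
{\it Proof:} If $r$ is real and $|r|<1/3$, then $2r$ is at distance more than
$1/3$ from every nonzero integer. So the hypothesis forces
$\|2^{j+1}\tau\|=2\|2^j\tau\|$ for $j<n$, whence
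$2^n\|\tau\|=\|2^n\tau\|<1/3$. $\Box$

\medskip\noindent
{\it Proof of Theorem \ref{blocks}:} Write $H=\{\alpha_1,\alpha_2,\ldots\}$
and $\Gd=\{\gamma_1,\gamma_2,\ldots\}$, and put
\[
   B_n:=B(\{\alpha_1,\ldots,\alpha_n\},4^{-n}).
\]
Cut $\T^n$ into finitely many cubes of side $4^{-n}$. For each cube hit by the
map $\chi\mapsto(\chi(\alpha_1),\ldots,\chi(\alpha_n))$ select one character
mapped into it. Together with $0,\gamma_1,\ldots,\gamma_n$, the selected
characters form a finite set $F_n$ with $F_n+B_n=\Gd$. Define
\[
   D_n:=(F_{n+1}-F_n)\cap(B_n-B_{n+1}),\qquad
   A_n:=\{2^j\delta:\delta\in D_n,\ 0\le j\le n\}.
\]
These sets are finite and contain $0$.

\smallskip
1. For $n\ge i$ we have $\|\alpha_iA_n\|\le2^n(4^{-n}+4^{-n-1})$, which tends
to $0$.

\smallskip
2. Let $\beta\in G$ and suppose that $\|\beta A_n\|<1/3$ for all $n\ge m$,
where $m\ge2$. We have to show that $\beta\in H$. By Lemma \ref{double},
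$\|\beta D_n\|<2^{-n}/3$ for $n\ge m$.

Take any $\chi\in B_m$ and fix $N>m$ with $\chi\in F_N$. For $m\le n\le N$
choose $\chi_n\in F_n$ with $\chi-\chi_n\in B_n$, taking $\chi_m=0$ and
$\chi_N=\chi$. Then
\[
   \chi_{n+1}-\chi_n=(\chi-\chi_n)-(\chi-\chi_{n+1})\in D_n
   \qquad(m\le n<N),
\]
and therefore
\[
   \|\chi(\beta)\|
   =\Big\|\sum_{n=m}^{N-1}(\chi_{n+1}-\chi_n)(\beta)\Big\|
   \le\sum_{n=m}^{\infty}\frac{2^{-n}}{3}\le\frac16 .
\]
Thus $\|\beta B_m\|\le1/6$, and Lemma \ref{sep} gives $\beta\in H$. $\Box$

\medskip
In \cite[Theorem 3.1]{bsw} the characterization is phrased in terms of a set
of characters, so that repetitions do not count, and it comes with a converse.
For $A\subseteq\Gd$, the formula $\lim_{\chi\in A}\chi(\beta)=0$ means that
for each $\ee>0$ only finitely many $\chi\in A$ satisfy
$\|\chi(\beta)\|\ge\ee$. Upper limits over $A$ are likewise taken with
finite subsets of $A$ disregarded.

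\begin{theorem}\label{sets}
For infinite $G$ and a countable subgroup $H$ of $G$, the following are
equivalent:
\begin{itemize}
\item[(i)] $G$ is metrizable.
\item[(ii)] $H=\{\beta\in G:\lim_{\chi\in A}\chi(\beta)=0\}$ for some
   countable $A\subseteq\Gd$.
\end{itemize}
In this case $A$ can be chosen so that
$\limsup_{\chi\in A}\|\chi(\beta)\|\ge1/3$ for all $\beta\notin H$.
\end{theorem}

\noindent{\bf Remark.} The constant $1/3$ in Theorems \ref{blocks} and
\ref{sets} cannot be increased, as any $\beta\notin H$ of order $3$ shows.

\medskip\noindent
{\it Proof of Theorem \ref{sets}:}

$(i)\Longrightarrow(ii)$: We keep the notation of the preceding proof. Since
$F_n+B_n=\Gd$ is infinite, we can choose $E_n\subseteq B_n$ with $n^2$
elements. Put
\[
   A:=\bigcup_{n=1}^\infty(A_n+E_n-E_n).
\]
The sets in this union are finite, and $\|\alpha(A_n+E_n-E_n)\|\to0$ for
$\alpha\in H$. Hence $\lim_{\chi\in A}\chi(\alpha)=0$.

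If $\beta\notin H$, then for arbitrarily large $n$ some $\psi\in A_n$ has
$\|\psi(\beta)\|\ge1/3$. By the pigeonhole principle there are distinct
$\eta_1,\ldots,\eta_n\in E_n$ whose values at $\beta$ lie in one arc of length
$1/n$. The $n$ distinct characters $\chi=\psi+\eta_k-\eta_1\in A$,
$1\le k\le n$, all satisfy $\|\chi(\beta)\|\ge1/3-1/n$. Hence
$\limsup_{\chi\in A}\|\chi(\beta)\|\ge1/3$.

\smallskip
$(ii)\Longrightarrow(i)$: For each nonzero $\alpha\in H$ adjoin to $A$ a
character which does not vanish at $\alpha$, and call the resulting countable
set $A'$. A common zero of $A'$ lies in $H$ by (ii), so it is $0$. Thus
evaluation embeds the compact group $G$ in the metrizable group $\T^{A'}$.
$\Box$

\section{Countable groups as sets of convergence}\label{Sconv}

Since limits are additive, the points at which a sequence or a filter of
characters converges form a subgroup, and the limit is a homomorphism on it.
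Theorem \ref{filter} is the converse for filters. For sequences we now obtain
the main theorem of \cite{bsw}, i.e.\ parts 3 and 4 of Theorem 5.1 there. As
in that paper, we pass from the limit $0$ to the limit $f$ by translation.

\begin{theorem}\label{main}
Let $H$ be a countable subgroup of the compact abelian group $G$ and let
$f:H\to\T$ be a homomorphism. Then $f$ is the pointwise limit on $H$ of a
sequence $(\chi_k)_{k=1}^\infty$ in $\Gd$. If $G$ is metrizable, the sequence
can be chosen so that $(\chi_k(\beta))_{k=1}^\infty$ diverges for every
$\beta\in G\setminus H$.
\end{theorem}
{\it Proof:} Write $H=\{\alpha_1,\alpha_2,\ldots\}$. By Lemma \ref{kron} there
are $\varphi_n\in\Gd$ with $\|\varphi_n(\alpha_i)-f(\alpha_i)\|\le1/n$ for
$i\le n$. This proves the first assertion.

If $G$ is metrizable, take the sets $A_n$ from Theorem \ref{blocks} and let
$(\chi_k)_{k=1}^\infty$ run through the finite blocks
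\[
   \varphi_1+A_1,\quad\varphi_2+A_2,\quad\varphi_3+A_3,\quad\ldots
\]
in this order. For $\alpha\in H$ we have $\varphi_n(\alpha)\to f(\alpha)$ and
$\|\alpha A_n\|\to0$, so $\chi_k(\alpha)\to f(\alpha)$. For $\beta\notin H$,
infinitely many blocks contain two terms $\varphi_n$ and $\varphi_n+\psi$ with
$\|\psi(\beta)\|\ge1/3$, so $(\chi_k(\beta))_{k=1}^\infty$ is not a Cauchy
sequence. $\Box$

\end{document}
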